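\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\newtheorem*{unremarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\pb}{\bar p}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\begin{center}
{\large\bf Negative association does not imply concentration\\
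of Lipschitz functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}
Mossel conjectured that every Lipschitz function of $n$ negatively associated
binary random variables has Gaussian tails on the scale $\sqrt n$. Pemantle and
Peres proved such a bound for strong Rayleigh measures, and Garbe and Vondr\'ak
proved it under negative regression. We show that the conjecture is false, and
that the variance can be of the largest possible order, $n^2$. In fact, for an
absolute constant $c>0$, every distribution on $[0,cn]$ is, up to an error of
order $\sqrt n$, the law of an increasing Lipschitz-1 function of $n$ negatively
associated bits. In the positive direction, under negative regression we prove
$\P(f-\E f\ge a)\le\exp(-a^2/(4a+8\mu))$, where $\mu$ is the expected number of
ones. This sharpens the Gauss--Poisson bound of Pemantle and Peres and weakens
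its hypothesis.

\section{Introduction}

This paper asks how far the negative dependence hypothesis in the concentration
inequalities of Pemantle and Peres~\cite{PP} can be relaxed. The natural
candidate is negative association, and the answer for it is negative. We begin
with a special case of the main result.

\begin{thm}\label{th:special}
There is a constant $c>0$ with the following property. For every sufficiently
large $n$ there are a negatively associated probability measure $\P$ on
$\{0,1\}^n$ and an increasing Lipschitz-1 function $f$ such that
$$\P(f-\E f\ge cn)\ge\tfrac12-e^{-cn}
\quad\text{and}\quad
\P(f-\E f\le-cn)\ge\tfrac12-e^{-cn}.$$
\end{thm}

A Lipschitz-1 function on $\{0,1\}^n$ takes its values in an interval of
length $n$. Thus, apart from a constant factor, negative association gives
nothing beyond the trivial bound on the fluctuations of $f$.

\subsection{Known concentration inequalities}

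Write $\B_n=\{0,1\}^n$, let $X_1,\dots,X_n$ be the coordinates, and put
$N=\sum_iX_i$ and $\mu=\E N$. A measure is \textbf{$k$-homogeneous} if $N=k$
almost surely. A function is \textbf{Lipschitz-1} if changing one coordinate
changes its value by at most $1$. McDiarmid's inequality~\cite{McD} says that
if $f$ is a function of $n$ independent variables, and changing any one of them
changes $f$ by at most $\kappa$, then
\begin{equation}\label{eq:mcd}
\P(f-\E f\ge a)\le\exp\left(-\frac{2a^2}{n\kappa^2}\right).
\end{equation}
For the function $f=N$, this bound survives under very weak forms of negative
dependence~\cite{PS,DR}.

For arbitrary Lipschitz-1 functions, Pemantle and
Peres~\cite[Theorems~3.1 and~3.2]{PP} proved
\begin{align}
\P(f-\E f\ge a)&\le\exp\left(-\frac{a^2}{8k}\right),\label{eq:pp1}\\
\P(f-\E f> a)&\le3\exp\left(-\frac{a^2}{16(a+2\mu)}\right).\label{eq:pp2}
\end{align}
The first holds for $k$-homogeneous measures with the stochastic covering
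property, and the second for the strong Rayleigh measures of~\cite{BBL}. Garbe
and Vondr\'ak~\cite{GV} obtained the bound $\exp(-a^2/(2n))$ assuming only
negative regression. Under stochastic covering there are also modified
logarithmic Sobolev inequalities~\cite{HS} and weighted and matrix
inequalities~\cite{AP}. For homogeneous strongly log-concave measures
see~\cite{CGM,Er}. Eldan and Shamir~\cite{ES} showed that Rayleigh measures
satisfy $\Var f\le Cn^{2-c}$.

\subsection{Mossel's conjecture}

The following appears as Conjecture~1.2 in~\cite{PP}.

\begin{conj}[Mossel]\label{conj}
There are $c_0,c>0$ such that $\P(f-\E f\ge a)\le c_0\exp(-ca^2/n)$ for every
negatively associated measure on $\B_n$, every Lipschitz-1 function $f$ and
every $a>0$.
\end{conj}

This is the main question left open in~\cite{GV}. A lower tail bound for
submodular functions of negatively associated variables was proved
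in~\cite{DLLSV}. Pairwise negative correlation is known to be insufficient:
under the uniform measure on the rows of a Hadamard matrix, the distance to half
of the rows has variance of order $n^2$ (see~\cite{ES}).
Theorem~\ref{th:special} disproves Conjecture~\ref{conj}, together with every
weakening of it that would give $\Var f=o(n^2)$.

Our test function is also built from the distance to a code. The difficulty is
to make the measure negatively associated, and this is done in three steps.
\begin{itemize}
\item A random word in a coset of a linear code with sparse generators is a sum
of independent local contributions. After a little noise is added, each
contribution can be hidden in the residues modulo $q$ of negatively associated
bounded integers.
\item The code is chosen so that no half of the coordinates carries information
about the coset. Negative association tests two disjoint sets of coordinates,
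and one of them contains at most half. Hence the cosets can be mixed at will.
\item Bounded negatively associated integers can be encoded in negatively
associated bits, using a bounded number of bits for each integer, so that most
of the integers can be read back.
\end{itemize}
The codes are the duals of Gallager's low density parity check
codes~\cite{Ga}. Hiding a coset from small sets of coordinates is the usual
mechanism of linear secret sharing~\cite{Ma}. The requirement that one side of
every partition learn nothing is akin to the $Q^2$ condition of Hirt and
Maurer~\cite{HM}.

Section~\ref{sec:defs} contains the definitions and a comparison lemma which
drives the first and third steps. The results are stated in
Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.
Section~\ref{sec:apps} gives two applications.

\section{Negative association, negative regression, and a comparison lemma}
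\label{sec:defs}

The word ``increasing'' always means nondecreasing, and products of partially
ordered sets carry the coordinatewise order. Let $Y_1,\dots,Y_m$ be random
variables, each taking finitely many values in a partially ordered set. They are
\textbf{negatively associated} (NA) if
$$\E\,g(Y_I)h(Y_J)\le\E g(Y_I)\,\E h(Y_J)$$
for all disjoint $I,J\subseteq[m]$ and all increasing real functions $g,h$. It
is enough to check this when $J$ is the complement of $I$. For real variables,
the first two parts of the next proposition are due to Joag-Dev and
Proschan~\cite{JP}.

\begin{pr}\label{pr:closure}
\begin{enumerate}
\item[(i)] A union of independent NA families is NA.
\item[(ii)] Increasing functions of disjoint parts of an NA family are NA.
\item[(iii)] Let $\{P_v\}$ be finitely many NA laws for $(Y_1,\dots,Y_m)$.
Suppose that the law of $Y_I$ under $P_v$ is the same for all $v$ whenever
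$|I|\le m/2$. Then every mixture of the $P_v$ is NA.
\end{enumerate}
\end{pr}

\begin{proof}
For (i), take two families and condition on the first. The conditional
covariance of $g$ and $h$ is nonpositive. Their conditional means are increasing
functions of disjoint parts of the first family, so these have nonpositive
covariance too. Part (ii) follows by composing increasing functions. For (iii),
condition on $v$. The conditional covariance is nonpositive, and one of the two
conditional means is constant.
\end{proof}

For our positive result we use the following condition on a measure on $\B_n$.
\begin{itemize}
\item[(R)] Let $S\subseteq[n]$, and let $x\ge y$ in $\{0,1\}^S$ differ in one
coordinate and both have positive probability. Then the law of $X_{S^c}$ given
$X_S=y$ stochastically dominates its law given $X_S=x$.
\end{itemize}
\textbf{Negative regression} asks for the same conclusion for all $x\ge y$. The
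\textbf{stochastic covering property} asks for (R) with a monotone coupling that
changes at most one coordinate. Each therefore implies (R), and so does the
strong Rayleigh property~\cite[Proposition~2.2]{PP}.

We now turn to the comparison lemma. An \textbf{ordered group} is an abelian
group with a translation invariant partial order. Let $\Gamma_1,\Gamma_2$ be
ordered groups. All measures on them are finitely supported. For a signed
measure $Q$ on $\Gamma_1\times\Gamma_2$ put
$$\langle Q;g,h\rangle=\sum_{x,y}Q(x,y)g(x)h(y).$$
For probability measures, write $P\preceq R$ if $P$ and $R$ have the same
marginals and $\langle P;g,h\rangle\le\langle R;g,h\rangle$ for all increasing
$g$ and $h$. Translates of increasing functions are increasing, so this relation
is preserved by convolution with a probability measure.

Let $\alpha_1,\alpha_2$ be probability measures on $\Gamma_1,\Gamma_2$, let
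$0\le p\le1$ and $\pb=1-p$, and define
$$\beta=p\,\alpha_1\otimes\delta_0+\pb\,\delta_0\otimes\alpha_2,\qquad
\tb=(p\alpha_1+\pb\delta_0)\otimes(\pb\alpha_2+p\delta_0).$$
One may think of $\beta$ as a ball thrown to exactly one of two sides. The
measure $\tb$ is the product of the marginals of $\beta$. Expanding gives
\begin{equation}\label{eq:ball}
\tb-\beta=p\pb\,(\alpha_1-\delta_0)\otimes(\alpha_2-\delta_0).
\end{equation}
Put $\nabla g(x)=\sum_u\alpha_1(u)(g(x+u)-g(x))$, and define $\nabla h$ in the
same way from $\alpha_2$. The lemma says that the negative dependence supplied
by many balls can pay for a change of coupling.

\begin{lem}[comparison]\label{lem:compare}
Let $P,R$ be probability measures on $\Gamma_1\times\Gamma_2$ with the same
marginals, and let $r\ge1$ be an integer. Suppose that for $Q=P$ and for $Q=R$,
and for all increasing $g,h$,
\begin{equation}\label{eq:hyp}
\langle(P-R)*\beta;g,h\rangle\le r\,p\pb\,\langle Q;\nabla g,\nabla h\rangle.
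\end{equation}
Then $P*\beta^{*r}\preceq R*\tb^{*r}$.
\end{lem}

\begin{proof}
Let $Q_i=(1-i/r)P+(i/r)R$. By linearity, \eqref{eq:hyp} holds for each $Q_i$.
We have
$$Q_{i+1}*\tb-Q_i*\beta=Q_{i+1}*(\tb-\beta)-\tfrac1r(P-R)*\beta.$$
By \eqref{eq:ball} and \eqref{eq:hyp}, it follows that
$Q_i*\beta\preceq Q_{i+1}*\tb$. Convolve with $\beta^{*(r-i-1)}*\tb^{*i}$ and
chain the resulting relations for $i=0,\dots,r-1$.
\end{proof}

\begin{unremark}
The marginals of $(P-R)*\beta$ vanish. Hence neither side of \eqref{eq:hyp}
changes when constants are added to $g$ and $h$.
\end{unremark}

\section{Results}\label{sec:results}

The main theorem says that, on a fixed multiple of the scale $n$, negative
association places no restriction on the law of a Lipschitz function.

\begin{thm}[arbitrary laws under negative association]\label{th:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, there are
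an increasing Lipschitz-1 function $f:\B_n\to\R$ and probability measures
$\P_t$ on $\B_n$, $0\le t\le cn$, with the following properties.
\begin{enumerate}
\item[(i)] The map $t\mapsto\P_t$ is a step function, and every mixture of the
measures $\P_t$ is negatively associated.
\item[(ii)] For all $t$ and all $a>0$,
$\ \P_t(|f-t|\ge a)\le2\exp(-ca^2/n)$.
\end{enumerate}
\end{thm}

The passage from integers to bits is a general fact, which we state separately.
The obvious encodings do not work. For example, the digits of a unary expansion
are positively correlated.

\begin{thm}[binary encoding]\label{th:encode}
Let $L\ge1$ be an integer and $0<\eta\le1/2$. There are integers $b,w$ and
probability measures $\nu_0,\dots,\nu_L$ on $\B_b$ with the following
properties.
\begin{enumerate}
\item[(i)] $\nu_y(N=w+y)\ge1-\eta$ for every $y$.
\item[(ii)] Let $m$ be arbitrary and let $Y\in\{0,\dots,L\}^m$ be NA. Given $Y$,
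sample $m$ independent blocks of $b$ bits from $\nu_{Y_1},\dots,\nu_{Y_m}$.
Then the resulting $bm$ bits are NA.
\end{enumerate}
\end{thm}

Although the hypotheses of \eqref{eq:pp1} and \eqref{eq:pp2} cannot be traded
for negative association in general, they can be relaxed to (R), with better
conclusions.

\begin{thm}[Gauss--Poisson bounds under negative regression]\label{th:positive}
Let $\P$ satisfy {\rm(R)}, let $\mu=\E N>0$, and let $f$ be Lipschitz-1. Then for
$a>0$,
$$\P(f-\E f\ge a)\le e^{-a/2}\left(1+\frac a{2\mu}\right)^{\mu}
\le\exp\left(-\frac{a^2}{4(a+2\mu)}\right).$$
If $\P$ is also $k$-homogeneous, then for $0<a<2k$,
$$\P(f-\E f\ge a)\le e^{a/2}\left(1-\frac a{2k}\right)^{k}
\le\exp\left(-\frac{a^2}{8k}-\frac{a^3}{24k^2}\right).$$
\end{thm}

\begin{unremarks}
$(i)$ The first bound has four times the exponent of \eqref{eq:pp2} and no
prefactor. The second improves \eqref{eq:pp1} only beyond the leading order. The
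proof combines the adaptive choice of coordinate from~\cite{GV} with an
induction on $\mu$.

$(ii)$ The constant $c$ produced by the proof of Theorem~\ref{th:main} is very
small, and the measures are not homogeneous. We do not know whether homogeneity
together with negative association implies concentration.
\end{unremarks}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:encode}}

Put $\gamma=\eta/3$. Let $W$ be a large integer, let $M=W+L$, and let $U$ be the
uniform measure on $\{0,\dots,M\}$. For $0\le y\le L$ define
$$\pi_y=\gamma U+\gamma\delta_W+(1-2\gamma)\delta_{W+y}.$$
These laws increase stochastically with $y$. Since
$\pi_0=\gamma U+(1-\gamma)\delta_W$, we have the pointwise inequality
\begin{equation}\label{eq:major}
\pi_y-\gamma\pi_0\ge\gamma(1-\gamma)U.
\end{equation}
For a measure $\pi$ on the nonnegative integers, let $\pi^{(p)}$ denote its
\textbf{$p$-thinning}:
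$$\pi^{(p)}(k)=\sum_s\pi(s)\binom sk p^k\pb^{\,s-k}.$$
Thinning is linear, and it preserves both positivity and stochastic domination.
The first lemma says that half of the balls reveal little about $y$.

\begin{lem}\label{lem:minor}
If $W$ is large enough in terms of $L$ and $\gamma$, then
$\pi_y^{(p)}\ge(1-\gamma)\pi_0^{(p)}$ pointwise, for all $y$ and all $p\le1/2$.
\end{lem}

\begin{proof}
Thinning by $p$ is thinning by $1/2$ followed by thinning by $2p$, so we may
take $p=1/2$. Write $\Bin_s(k)=\binom sk2^{-s}$. Since
$$\pi_y-(1-\gamma)\pi_0\ge\gamma^2U+(1-2\gamma)
\bigl(\delta_{W+y}-(1-\gamma)\delta_W\bigr),$$
it suffices to show, for each $0\le k\le W$, that either
$\Bin_{W+y}(k)\ge(1-\gamma)\Bin_W(k)$ or $\gamma^2U^{(1/2)}(k)\ge\Bin_W(k)$.

Let $\epsilon=\gamma/(4L)$ and assume $W\ge L/\epsilon$. If
$k\ge(1/2-\epsilon)W$, then $k/M\ge1/2-2\epsilon$. For $W\le s<M$ this gives
$$\frac{\Bin_{s+1}(k)}{\Bin_s(k)}=\frac1{2(1-k/(s+1))}\ge\frac1{1+4\epsilon}.$$
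The first alternative follows, because $(1+\gamma/L)^{-L}\ge1-\gamma$.

If $k<(1/2-\epsilon)W$, then $\Bin_W(k)\le e^{-2\epsilon^2W}$ by
\eqref{eq:mcd}, whereas
$$U^{(1/2)}(k)\ge\frac{\Bin_{2k}(k)}{M+1}\ge\frac1{(M+1)^2}.$$
So the second alternative holds once $W$ is large.
\end{proof}

Fix such a $W$, and then fix integers
$$r\ge2\cdot3^{M+1}(M+1)^2/\gamma^2,\qquad b\ge(M+r)^2/\gamma,\qquad w=W+r.$$
To sample from $\nu_y$, draw $Z$ from $\pi_y$, throw $Z+r$ balls independently
and uniformly into $b$ cells, and record which cells are occupied. We have
$Z=W+y$ with probability at least $1-2\gamma$. The probability that two balls
share a cell is at most $\gamma$. This proves (i).

\medskip
For (ii), we first study a single block. Divide its cells into two sides,
containing fractions $p\le1/2$ and $\pb$ of the cells. Let $P_y$ be the joint law
of the numbers of the first $Z$ balls on the smaller and the larger side. Take
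$\Gamma_1=\Gamma_2=\Z$ and $\alpha_1=\alpha_2=\delta_1$ in
Section~\ref{sec:defs}. The total numbers of balls on the two sides then have
law $P_y*\beta^{*r}$. Define
$$\sigma_y=\frac{\pi_y^{(p)}-(1-\gamma)\pi_0^{(p)}}{\gamma},\qquad
\tau_y=\frac{\pi_y^{(\pb)}-\gamma\pi_0^{(\pb)}}{1-\gamma}.$$
By Lemma~\ref{lem:minor} and \eqref{eq:major}, these are probability measures.
They increase stochastically with $y$, and $\sigma_0=\pi_0^{(p)}$,
$\tau_0=\pi_0^{(\pb)}$. Consequently the measure
\begin{equation}\label{eq:route}
R_y=\gamma\,\sigma_y\otimes\tau_0+(1-\gamma)\,\sigma_0\otimes\tau_y
\end{equation}
has marginals $\pi_y^{(p)}$ and $\pi_y^{(\pb)}$, the same as those of $P_y$.
Under $R_y$, a coin toss decides which one of the two sides is told the value
of $y$.

\begin{lem}\label{lem:route}
For all $y$ and all $p\le1/2$, we have $P_y*\beta^{*r}\preceq R_y*\tb^{*r}$.
\end{lem}

\begin{proof}
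We verify \eqref{eq:hyp}. On the nonnegative integers, an increasing function is
a constant plus a nonnegative combination of the functions $\one\{x>k\}$,
$k\ge0$. So we may take $g=\one\{x>k\}$ and $h=\one\{x>k'\}$. The right side of
\eqref{eq:hyp} is then $rp\pb\,Q(k,k')$.

The left side is at most the probability that, among $Z+1\le M+1$ balls, at
least $k+1$ fall on the smaller side and at least $k'+1$ fall on the larger
side. This probability is zero if $k+k'\ge M$. A union bound over pairs of
disjoint sets of balls shows that it is always at most
$3^{M+1}p^{k+1}\pb^{\,k'+1}$.

Suppose then that $k+k'<M$. We have $\pi_y\ge\gamma U$ and
$\sigma_0\ge\gamma U^{(p)}$, and \eqref{eq:major} gives
$\tau_y\ge\gamma U^{(\pb)}$. Therefore
$$P_y(k,k')\ge\frac{\gamma\,p^k\pb^{\,k'}}{M+1},\qquad
R_y(k,k')\ge(1-\gamma)\sigma_0(k)\tau_y(k')
\ge\frac{\gamma^2p^k\pb^{\,k'}}{2(M+1)^2}.$$
Our choice of $r$ now gives \eqref{eq:hyp}, and Lemma~\ref{lem:compare} applies.
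\end{proof}

Now consider all $m$ blocks. Let $S$ be any set of cells, and let $g$ and $h$ be
increasing functions of the bits in $S$ and in $S^c$ respectively. Let $K_j$ and
$K_j'$ be the numbers of balls of block $j$ that land in $S$ and in $S^c$. Given
the vectors $K$ and $K'$, the positions of the balls within the two sides are
independent and uniform. An extra ball can only turn a zero into a one. Hence
there are increasing functions $\hat g,\hat h$ with
$$\E g=\E\hat g(K),\qquad \E h=\E\hat h(K'),\qquad
\E gh=\E\,\hat g(K)\hat h(K').$$

Given $Y$, the pairs $(K_j,K_j')$ are independent. Replace their conditional
laws, one block at a time, by the laws on the right side of
Lemma~\ref{lem:route}. Here $p$ depends on the block, and the two coordinates
are interchanged if $S$ is the larger side of that block. Conditioning on $Y$
and on the counts in the other blocks shows that no replacement decreases
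$\E\,\hat g(K)\hat h(K')$. The law of $K$ and the law of $K'$ are unchanged. It
is therefore enough to prove $\E\hat g\hat h\le\E\hat g\,\E\hat h$ after all the
replacements have been made.

By \eqref{eq:route}, and because $\tb^{*r}$ is a product measure, the new model
can be realized as follows. Take independent Bernoulli variables
$B_1,\dots,B_m$, independent of $Y$. The mean of $B_j$ is $\gamma$ or $1-\gamma$
according as $S$ is the smaller or the larger side of block $j$, with ties
broken arbitrarily. Given $(Y,B)$, all $2m$ counts are independent. The law of
$K_j$ is a stochastically increasing function of $B_jY_j$ alone, and the law of
$K_j'$ is a stochastically increasing function of $(1-B_j)Y_j$ alone. Thus
$$\E(\hat g\hat h\mid Y,B)=G\bigl((B_jY_j)_j\bigr)\,
G'\bigl(((1-B_j)Y_j)_j\bigr),$$
where $G=\E(\hat g\mid Y,B)$ and $G'=\E(\hat h\mid Y,B)$ are increasing in the
displayed arguments.

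For fixed $B$, the two factors depend on disjoint sets of coordinates of $Y$.
Since $Y$ is NA,
$$\E(\hat g\hat h\mid B)\le\E(G\mid B)\,\E(G'\mid B).$$
As $Y_j\ge0$, the first factor on the right is increasing in $B$ and the second
is decreasing. By Harris's inequality~\cite{Ha}, an increasing and a decreasing
function of independent bits have nonpositive covariance. Taking expectations
gives $\E\hat g\hat h\le\E\hat g\,\E\hat h$, which proves (ii). \qed

\subsection{Residues and codes}

From now on $q=67$, $\F=\Z/q\Z$ and $D=601$. Make $\Gamma=\Z\times\F$ into an
ordered group by declaring
$$(\ell,\theta)<(\ell',\theta')\quad\text{if and only if}\quad\ell<\ell'.$$
We call $\ell$ the level and $\theta$ the residue. Let
$[\theta]\in\{0,\dots,q-1\}$ be the representative of $\theta$. Then
$(\ell,\theta)\mapsto q\ell+[\theta]$ is an increasing map from $\Gamma$ to
$\Z$. The next lemma shows that any law of full support for the residues is
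compatible with negative association.

\begin{lem}[hiding residues]\label{lem:local}
Let $\theta\in\F^d$ take each value with probability at least $\kappa>0$. Let
$\ell^0$ be uniform on $\{0,1\}^d$, and let $\ell^1$ be the vector of counts when
$s$ balls are thrown independently and uniformly into $d$ boxes. Suppose that
$\theta,\ell^0,\ell^1$ are independent, and put $\ell=\ell^0+\ell^1$. If
$s\ge4^{d+1}d^2/\kappa^2$, then the $\Gamma$-valued variables
$(\ell_j,\theta_j)$, $1\le j\le d$, are NA.
\end{lem}

\begin{proof}
Partition $[d]$ into nonempty sets $I$ and $J$. Let $e_j$ have the entry $(1,0)$
in coordinate $j$ and zeros elsewhere. We apply Lemma~\ref{lem:compare} with
$\Gamma_1=\Gamma^I$, $\Gamma_2=\Gamma^J$, $p=|I|/d$ and $s$ balls. The measures
$\alpha_1$ and $\alpha_2$ are uniform on $\{e_j:j\in I\}$ and $\{e_j:j\in J\}$.
Let $P$ be the law of $(\ell^0,\theta)$, and let $R$ be the product of its
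marginals on $\Gamma^I$ and $\Gamma^J$. Then $P*\beta^{*s}$ is the law of
$(\ell,\theta)$, and $R*\tb^{*s}$ is the product of the two marginals of that
law. So it suffices to check \eqref{eq:hyp}.

Let $\Omega_I=(\{0,1\}\times\F)^I$ and
$$V(g)=\sum_{x\in\Omega_I}\sum_{j\in I}\bigl(g(x+e_j)-g(x)\bigr),$$
a sum of nonnegative terms. Define $\Omega_J$ and $V(h)$ likewise. Both $P$ and
$R$ give mass at least $4^{-d}\kappa^2$ to every point of
$\Omega_I\times\Omega_J$. The right side of \eqref{eq:hyp} is thus at least
$$s\,4^{-d}\kappa^2d^{-2}\,V(g)V(h)\ge4V(g)V(h).$$

Let $\Omega_I^+$ be the union of $\Omega_I$ and its translates by the $e_j$,
$j\in I$. Any $(x,\phi)\in\Omega_I^+$, with levels $x$ and residues $\phi$, is
reached from $(\zero,\phi)$ by steps $e_j$ that start in $\Omega_I$. Hence
$0\le g(x,\phi)-g(\zero,\phi)\le V(g)$. Moreover $(\zero,\phi)\le(\one,\phi')$
for all $\phi,\phi'$. For any two points $(x,\phi)$ and $(x',\phi')$ of
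$\Omega_I^+$ we conclude that
$$g(x,\phi)\le g(\zero,\phi)+V(g)\le g(\one,\phi')+V(g)
\le g(\zero,\phi')+2V(g)\le g(x',\phi')+2V(g).$$
After subtracting constants, we may assume $0\le g\le2V(g)$ on $\Omega_I^+$,
and similarly $0\le h\le2V(h)$ on $\Omega_J^+$. Both $P*\beta$ and $R*\beta$ are
supported on $\Omega_I^+\times\Omega_J^+$. So the left side of \eqref{eq:hyp} is
at most $4V(g)V(h)$.
\end{proof}

The code we need is a low density parity check code of positive rate and
relative distance greater than $1/2$, or rather its dual. Such codes are
standard, and we include a short proof. The weight of a vector is its number of
nonzero entries, and $\dist$ denotes Hamming distance in $\F^m$.

\begin{lem}[a sparse code]\label{lem:code}
For every $m\ge30$ there is a matrix $H$ over $\F$, with $m$ columns, at most
$m$ rows and no zero row, such that:
\begin{enumerate}
\item[(i)] every row and every column has weight at most $D$;
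\item[(ii)] every set of at most $m/2$ columns is linearly independent;
\item[(iii)] the row space $C$ satisfies $\dist(v^*,C)>m/20$ for some
$v^*\in\F^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the union of $600$ independent uniform perfect matchings between two sets
of size $m$. Two given subsets on opposite sides, each of size at least $m/20$,
span no edge with probability at most $(e^{-m/400})^{600}<4^{-m}$. So there is a
bipartite graph of maximum degree at most $600$ in which every such pair spans
an edge. Use the $m$ vertices on one side as columns, and $\lfloor3m/4\rfloor$
of the vertices on the other side as rows. Any set of at least $m/20$ columns is
adjacent to at least $\lfloor3m/4\rfloor-m/20\ge2m/3$ rows.

Form $H_0$ by placing independent uniform elements of $\F$ at the edges and
zeros elsewhere. A fixed vector of weight at least $m/20$ lies in the kernel of
$H_0$ with probability at most $q^{-2m/3}$. There are at most $2^mq^{m/2}$
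vectors of weight at most $m/2$, and $2q^{-1/6}<1$. Hence we can fix $H_0$ so
that no vector in its kernel has weight in $[m/20,m/2]$.

Let $\mathcal Z$ be the set of vectors in the kernel of weight at most $m/2$.
They all have weight less than $m/20$, so $\mathcal Z$ is a subspace. Let $A$ be
the union of their supports. The average weight in $\mathcal Z$ is
$(1-1/q)|A|$, whence $|A|<m/10$. Obtain $H$ from $H_0$ by deleting the zero rows
and adding, for each $j\in A$, the $j$th unit vector as a row. Then (i) holds. A
vector of weight at most $m/2$ in the kernel of $H$ lies in $\mathcal Z$ and
vanishes on $A$, so it is zero. This is (ii).

Finally, $H$ has at most $0.85m$ rows, so $|C|\le q^{0.85m}$. A Hamming ball of
radius $m/20$ has at most $(20eq)^{m/20}\le q^{0.1m}$ points. The balls centered
in $C$ therefore do not cover $\F^m$, which gives (iii).
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:special}}

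Fix the constants
$$\eta=\frac1{80(D+1)},\qquad
s=\left\lceil\frac{4^{D+1}D^2q^{2D}}{\eta^2}\right\rceil,\qquad
L=qD(s+1)+q-1.$$
Let $b,w,\nu_0,\dots,\nu_L$ be given by Theorem~\ref{th:encode} for these values
of $L$ and $\eta$. For large $n$, put $m=\lfloor n/b\rfloor$ and take $H,C,v^*$
from Lemma~\ref{lem:code}.

\medskip\noindent{\em The measures.}
Let $E_i$ be the support of row $i$ of $H$. Independently for each row, choose
three independent objects:
\begin{itemize}
\item a uniform element $u_i$ of $\F$;
\item a vector $\xi_i\in\F^{E_i}$, which is set to zero with probability
$1-\eta$ and is otherwise chosen uniformly;
\item a vector of levels $\ell_i\in\Z^{E_i}$, distributed as in
Lemma~\ref{lem:local} with $s$ balls.
\end{itemize}
Put $\theta_{ij}=u_iH_{ij}+\xi_{ij}$ for $j\in E_i$. The vector $\theta_i$ takes
each value with probability at least $\eta q^{-D}$. By Lemma~\ref{lem:local} and
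Proposition~\ref{pr:closure}(i), the entire family $(\ell_{ij},\theta_{ij})$ is
NA. For $v\in\F^m$ define
$$(\Lambda_j,\Theta_j)=(0,v_j)+\sum_{i\,:\,j\in E_i}(\ell_{ij},\theta_{ij}),
\qquad Y_j=q\Lambda_j+[\Theta_j].$$
Then $0\le Y_j\le L$, and $Y_j$ is an increasing function of the variables whose
second index is $j$. By Proposition~\ref{pr:closure}(ii), $Y$ is NA for each $v$.

Let $|I|\le m/2$. By Lemma~\ref{lem:code}(ii), the restriction to $I$ of the
vector $uH$ is uniform on $\F^I$. Since $u$ is independent of $(\xi,\ell)$, the
vector $\Theta_I$ is uniform and independent of $\Lambda$. Thus the law of $Y_I$
does not depend on $v$. By Proposition~\ref{pr:closure}(iii), every mixture over
$v$ of the laws of $Y$ is NA.

Let $\P^v$ be the law on $\B_n$ obtained by encoding $Y$ as in
Theorem~\ref{th:encode} and appending $n-bm$ zeros. Encoding commutes with
taking mixtures. Hence every mixture of the measures $\P^v$ is NA.

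\medskip\noindent{\em The function.}
For $x\in\B_n$, let $\widehat\Theta_j(x)$ be the number of ones in block $j$,
minus $w$, reduced modulo $q$. Put
$$f_0(x)=\dist(\widehat\Theta(x),C),\qquad
f=\tfrac12(f_0+N)-\tfrac12\E^0(f_0+N).$$
Changing one bit changes one coordinate of $\widehat\Theta$, so $f_0$ is
Lipschitz-1. It follows that $f$ is increasing and Lipschitz-1.

Under $\P^v$ we have $\widehat\Theta_j=v_j+(uH)_j$, unless block $j$ does not
have exactly $w+Y_j$ ones or $\xi_i\ne0$ for some row $i$ with $j\in E_i$. These
exceptions have total probability at most $(D+1)\eta=1/80$. As $uH\in C$,
$$|\E^vf_0-\dist(v,C)|\le m/80.$$
The law of each single $Y_j$ is independent of $v$, and hence so is $\E^vN$.
Therefore
\begin{equation}\label{eq:means}
\E^0f=0,\qquad
\E^{v^*}f\ge\frac12\left(\frac m{20}-\frac{2m}{80}\right)=\frac m{80}.
\end{equation}

\medskip\noindent{\em Concentration for fixed $v$.}
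A sample from $\P^v$ is a function of at most $2m$ independent inputs. These are
the triple $(u_i,\xi_i,\ell_i)$ for each row and, for each block, a list of
samples from $\nu_0,\dots,\nu_L$, of which the one indexed by $Y_j$ is used.
Each input affects at most $D$ blocks, so it changes $f$ by at most $Db$. By
\eqref{eq:mcd} and $bm\le n$,
\begin{equation}\label{eq:phase}
\P^v(|f-\E^vf|\ge a)\le2\exp\left(-\frac{a^2}{D^2bn}\right).
\end{equation}

Set $c=1/(4D^2b)$, so that $cn\le m/80$ for large $n$. Pass from $0$ to $v^*$ by
changing one coordinate at a time. If the inputs are held fixed, each change
affects a single block, so $\E^vf$ changes by at most $b$. For $0\le t\le cn$,
let $v(t)$ be the first vector on this path with $\E^{v(t)}f\ge t$. It exists by
\eqref{eq:means}, and $|\E^{v(t)}f-t|\le b$. Define $\P_t=\P^{v(t)}$.

Part (i) of Theorem~\ref{th:main} has already been proved. For $a\ge2b$, part
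(ii) follows from \eqref{eq:phase} applied with $a/2$. For $a<2b$ and $n$ large,
the right side in (ii) exceeds $1$. This completes the proof of
Theorem~\ref{th:main}.

\medskip
To deduce Theorem~\ref{th:special}, take $\P=(\P_0+\P_{cn})/2$. By (ii),
$\E f=cn/2+O(\sqrt n)$, and each of the events $\{f\le cn/8\}$ and
$\{f\ge7cn/8\}$ has probability at least $1/2-\exp(-c^3n/64)$.
Theorem~\ref{th:special} follows with the constant $c^3/64$. \qed

\subsection{Proof of Theorem~\ref{th:positive}}

We show by induction on $n$ that
\begin{equation}\label{eq:mgf}
\E e^{\lambda(f-\E f)}\le e^{\psi\mu}.
\end{equation}
In the general case, $0\le\lambda<1/2$ and $\psi=-2\lambda-\log(1-2\lambda)$. In
the homogeneous case, $\lambda\ge0$ and $\psi=2\lambda-\log(1+2\lambda)$. In both
cases $\psi\ge0$. Property (R) and homogeneity are preserved by conditioning on
a coordinate. The case $n=0$ is trivial, and a deterministic coordinate may be
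discarded, so assume that there is none. Put
\begin{align*}
d_i&=\E(N-X_i\mid X_i=0)-\E(N-X_i\mid X_i=1),\\
\Delta_i&=\E(f\mid X_i=1)-\E(f\mid X_i=0).
\end{align*}
By (R), the two conditional laws of the remaining coordinates have a monotone
coupling, under which their expected Hamming distance is $d_i$. Hence $d_i\ge0$
and $|\Delta_i|\le1+d_i$.

As observed in~\cite{GV}, the identity $\sum_i\Var(X_i)(1-d_i)=\Var N\ge0$
allows us to choose $i$ with $d_i\le1$. In the homogeneous case every $d_i$
equals $1$. There we use $\sum_i\Var(X_i)\Delta_i=\Cov(f,N)=0$ to choose $i$
with $\Delta_i\ge0$.

Let $p=\E X_i$. Then
$$\E(f\mid X_i)=\E f+\Delta_i(X_i-p),\qquad
\E(N-X_i\mid X_i)=\mu-p-d_i(X_i-p).$$
Set $z=\lambda\Delta_i-\psi d_i$ and $\varphi(z)=e^z-1-z$. The induction
hypothesis, applied conditionally on $X_i$, gives
$$\E e^{\lambda(f-\E f)}\le e^{\psi(\mu-p)}\,\E e^{z(X_i-p)}
\le e^{\psi(\mu-p)+p\varphi(z)}.$$
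It remains to see that $\varphi(z)\le\psi$. Since $\varphi$ is convex, we need
only check the endpoints of an interval containing $z$.

In the general case $\log(1-2\lambda)=-2\lambda-\psi\le z\le2\lambda$. We have
$\varphi(\log(1-2\lambda))=\psi$ and
$$\varphi(2\lambda)=\sum_{j\ge2}\frac{(2\lambda)^j}{j!}
\le\sum_{j\ge2}\frac{(2\lambda)^j}{j}=\psi.$$
In the homogeneous case $-\psi\le z\le2\lambda-\psi=\log(1+2\lambda)$. We have
$\varphi(-\psi)\le\psi$ and $\varphi(\log(1+2\lambda))=\psi$. This proves
\eqref{eq:mgf}.

Now apply Markov's inequality, with $2\lambda=a/(a+2\mu)$ in the general case
and $2\lambda=a/(2k-a)$ in the homogeneous case. This gives the first bound in
each display of the theorem. The second bounds follow from
$$x-\log(1+x)\ge\frac{x^2}{2(1+x)},\qquad
-x-\log(1-x)\ge\frac{x^2}2+\frac{x^3}3,$$
with $x=a/(2\mu)$ and $x=a/(2k)$ respectively. \qed

\section{Applications}\label{sec:apps}

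Here $c$, $f$ and $\P_t$ are as in Theorem~\ref{th:main}.

\begin{example}[limit laws]
Let $\rho$ be any probability measure on $[0,1]$. The measure
$\int\P_{cnx}\,d\rho(x)$ is NA, and under it $f/(cn)$ converges in law to $\rho$.
In particular, there is no weak law of large numbers for increasing Lipschitz
functions of NA bits. Nor does the Eldan--Shamir bound $\Var f\le Cn^{2-c}$ for
Rayleigh measures extend to NA measures, for any positive value of their
exponent.
\end{example}

\begin{example}[local Markov chains]
Under the stochastic covering property, Hermon and Salez~\cite{HS} construct a
rapidly mixing reversible chain that changes at most two coordinates at a time.
Nothing of this kind exists for the NA measure $\P=(\P_0+\P_{cn})/2$. Consider
any discrete time chain, reversible with respect to $\P$, that changes at most
$cn/4$ coordinates in each step. The set $A=\{f<cn/2\}$ has probability tending
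to $1/2$. A step that leaves $A$ must start in $\{cn/4\le f<cn/2\}$, and this set
has probability at most $2\exp(-c^3n/16)$. Using $\one_A$ as a test function
shows that the spectral gap is $O(\exp(-c^3n/16))$.
\end{example}

\end{document}
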